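\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{remark}
\newtheorem{example}[thm]{Example}}

\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\PGnil}{\mathsf{PG_{nil}}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lb}{\mathtt{[}}
\newcommand{\rb}{\mathtt{]}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{The power pseudovariety of the finite nilpotent groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no algorithm to decide membership in the pseudovariety $\PGnil$ generated by the power monoids of finite nilpotent groups. This answers a question of Almeida, Shahzamanian and Steinberg. We first simulate two-counter machines by word equations that are only tested in automata over $p$-groups, with one prime for each equation, and then convert these equations into finite monoids. The proof applies to every subpseudovariety of $\PGnil$ that contains $\mathsf{Sl}\ast\mathsf G_p$ for four primes $p$. In particular, the join $\mathsf{PG}_2\vee\mathsf{PG}_3\vee\mathsf{PG}_5\vee\mathsf{PG}_7$ is undecidable, although each of its terms is decidable.
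\end{abstract}
\maketitle

\section{Introduction}

For a pseudovariety of groups $\mathsf H$, let $\mathsf{PH}$ be the pseudovariety of monoids generated by the power monoids of the groups in $\mathsf H$. The power monoids of all finite groups generate the pseudovariety of block groups, and so $\mathsf{PG}$ is decidable~\cite{HMPR}. Auinger and Steinberg proved that $\mathsf{PH}=\mathsf J\ast\mathsf H$ precisely when $\mathsf H$ is a Hall pseudovariety~\cite{AS05}, where $\mathsf J$ consists of the finite $\mathcal J$-trivial monoids. This applies to the pseudovariety $\mathsf G_p$ of finite $p$-groups, and the work of Ribes and Zalesski\u\i\ on the pro-$p$ topology~\cite{RZ} then shows that $\mathsf{PG}_p$ is decidable.

The pseudovariety $\mathsf{G_{nil}}$ of finite nilpotent groups is not Hall, but many problems about it have been solved by working one prime at a time. Margolis, Sapir and Weil computed the nil-closure of a finitely generated subgroup of a free group~\cite{MSW}. Almeida, Shahzamanian and Steinberg extended this to rational subsets and deduced that $\mathsf J\ast\mathsf{G_{nil}}$ is decidable, as is $\mathsf V\malcev\mathsf{G_{nil}}$ for every decidable $\mathsf V$~\cite{ASS}. Alibabaei later proved that $\mathsf{G_{nil}}$ is tame~\cite{Ali}. The paper~\cite{ASS} closes by asking whether $\PGnil$ is decidable.

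In this paper, we show that it is not. Let $\mathsf{Sl}$ be the pseudovariety of finite semilattices and let $\pi$ be a set of four primes. Our main result, Theorem~\ref{main}, states that every pseudovariety $\mathsf V$ with
\[\bigvee_{p\in\pi}\mathsf{Sl}\ast\mathsf G_p\ \subseteq\ \mathsf V\ \subseteq\ \PGnil\]
is undecidable. Albert, Baldinger and Rhodes showed that joins do not preserve decidability~\cite{ABR}, and Auinger and Steinberg showed the same for the power operator~\cite{AS03}. Their examples are pseudovarieties constructed for the purpose. Here both failures occur for nilpotent groups and $p$-groups.

The starting point of the proof is the example in~\cite{ASS} of the subgroups $\langle a^2,b\rangle$ and $\langle a,b^3\rangle$, each of which is closed for one prime and dense for all others. Similar subgroups allow us to prescribe which primes see a given letter, and hence to impose word equations, each tested by its own prime. Such equations need not hold in the free monoid, so we cannot simply appeal to Post's correspondence problem. Instead, we force their solutions to be built from high powers of the Thue--Morse substitution. Every prime can then read the binary digits of a position in a solution, and this suffices to store counters. Iterated substitutions were introduced into the study of pro-$p$ closures by Almeida~\cite{Alm02}, for a different purpose.

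\section{Undecidability of a correspondence problem over $p$-groups}

We refer to~\cite{Alm94,RS} for background on pseudovarieties and regular languages. All pseudovarieties consist of monoids, all alphabets are finite, and $1$ denotes the empty word.

For a finite group $G$, let $P(G)$ be the monoid of nonempty subsets of $G$ under setwise product. Admitting the empty set would not change $\PGnil$: the resulting monoid is a quotient of $P(G)\times U$, where $U$ is the two-element semilattice, and $U$ embeds in $P(\Z/2\Z)$. Moreover, $P(G_1)\times P(G_2)$ embeds in $P(G_1\times G_2)$. Thus a finite monoid belongs to $\PGnil$ if and only if it divides $P(G)$ for some finite nilpotent group $G$.

The following description of the submonoids of $P(G)$ is folklore.

\begin{lem}\label{pair}
Let $G$ be a finite group and $S$ a submonoid of $P(G)$. Then the union $H$ of the members of $S$ is a subgroup of $G$. It has a normal subgroup $E$ such that every member of $S$ is contained in a coset of $E$, and every coset of $E$ in $H$ is a member of $S$.
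\end{lem}

\begin{proof}
The set $H$ is a submonoid of a finite group, and hence a subgroup. Let $E$ be the idempotent power of a member of $S$ of maximum cardinality. Then $E$ is a subgroup, and it too has maximum cardinality. If $y\in Y\in S$, then $EYE\in S$ contains $Ey$ and $yE$. Comparing cardinalities gives $EYE=Ey=yE$. Hence $y$ normalizes $E$ and $Y\subseteq yE\in S$.
\end{proof}

We call $(H,E)$ the \emph{pair} of $S$. It is unique, since $E$ is the largest subgroup belonging to $S$. Note that a product of members of $S$ is a coset of $E$ as soon as one of its factors is.

Let $p$ be a prime. A \emph{$p$-automaton} $\mathcal A$ over an alphabet $A$ is a finite set of vertices, with a base vertex, on which the letters of $A$ act by permutations that generate a $p$-group. Its edges are the pairs $(q,a)$ consisting of a vertex and a letter. A word $w$ labels a unique path from the base vertex, and we put
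\[\mathcal A(w)=(\text{the last vertex of this path},\ \text{the set of its edges}).\]
A language is a \emph{$p$-language} if, for some $p$-automaton $\mathcal A$, membership of $w$ depends only on $\mathcal A(w)$. For instance, the labels of the closed paths at the base vertex that use only edges from a given set form a $p$-language. Direct products of automata show that $p$-languages are closed under Boolean operations.

Attach a word of $B^*$ to each edge of a $p$-automaton over $A$. Concatenating these words along paths from the base vertex defines a map $A^*\to B^*$, which we call a \emph{$p$-transduction}. Every homomorphism is a $p$-transduction. The next lemma collects some standard facts.

\begin{lem}\label{basic}
Let $p$ be a prime.
\begin{enumerate}
\item If $\tau\colon A^*\to B^*$ is a $p$-transduction and $\mathcal B$ is a $p$-automaton over $B$, then there is a $p$-automaton $\mathcal C$ over $A$ such that $\mathcal C(w)$ determines $\mathcal B(\tau(w))$. In particular, inverse images of $p$-languages under $\tau$ are $p$-languages.
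\item Every $p$-language is recognized by a monoid in $\mathsf{Sl}\ast\mathsf G_p$.
\item $\mathsf{Sl}\ast\mathsf G_p\subseteq\mathsf{PG}_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathcal A$ be the automaton of $\tau$, and let $\tau(q,a)$ be the word attached to $(q,a)$. Take for $\mathcal C$ the \emph{cascade} of $\mathcal A$ and $\mathcal B$, whose action is $(q,q')a=(qa,\,q'\tau(q,a))$. Its transition group embeds in a wreath product of two $p$-groups.

(2) Let $G$ be the transition group of $\mathcal A$ and $[w]$ the image of $w$ in $G$. The map
\[w\mapsto\bigl(\{([u],a)\mid ua\text{ is a prefix of }w\},\,[w]\bigr)\]
is a homomorphism into $(2^{G\times A},\cup)\rtimes G$, and its value determines $\mathcal A(w)$.

(3) Let a finite $p$-group $G$ act on a finite semilattice $S$. For $s\in S$, let $V_s\subseteq\mathbb F_p^S$ be spanned by the basis vectors indexed by those $t$ with $ts\neq t$. Then $V_{ss'}=V_s+V_{s'}$, and $s\mapsto V_s$ is injective and $G$-equivariant. Hence $(s,g)\mapsto V_sg$ embeds $S\rtimes G$ in $P(\mathbb F_p^S\rtimes G)$.
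\end{proof}

\subsection{Positions in Thue--Morse words}
Let $\mu$ be the endomorphism of $\{a,b\}^*$ with $\mu(a)=ab$ and $\mu(b)=ba$, and put $T_n=\mu^n(\{a,b\}^*)$. Observe that $T_{n+1}\subseteq T_n$. The point of the next lemma is that it holds for all primes.

\begin{lem}\label{thue}
Let $p$ be a prime and $n\geq1$. Then $T_n$ is a $p$-language. Moreover, there is a $p$-automaton $\mathcal T_n$ such that, for every prefix $u$ of a word in $T_n$, the vertex reached by $u$ determines $|u|$ modulo $2^n$.
\end{lem}

\begin{proof}
Let $\mathcal T_1$ be $\Z/p^2\Z$ with base vertex $0$, where $a$ adds $1$ and $b$ subtracts $1$. The words of $T_1$ are the labels of the closed paths at $0$ that use only the edges
\[0\xrightarrow{\,a\,}1\xrightarrow{\,b\,}0,\qquad 0\xrightarrow{\,b\,}-1\xrightarrow{\,a\,}0.\]
A prefix of such a word has even length if and only if it leads to $0$.

Let $\tau$ be the $p$-transduction that outputs $a$ on the edge $(1,b)$, outputs $b$ on the edge $(-1,a)$, and outputs nothing elsewhere. If $u$ is a prefix of $\mu(v)$, then $\tau(u)$ is the prefix of $v$ of length $\lfloor|u|/2\rfloor$. Therefore $T_{n+1}=T_1\cap\tau^{-1}(T_n)$, and the cascade of $\mathcal T_1$ and $\mathcal T_n$ serves as $\mathcal T_{n+1}$. The lemma follows by induction.
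\end{proof}

We shall use two copies $\Sigma_j=\{a_j,b_j\}$, $j=1,2$, of $\{a,b\}$, one for each counter. Put $\Sigma=\Sigma_1\cup\Sigma_2$, and write $v^{(j)}$ for the copy over $\Sigma_j$ of a word $v\in\{a,b\}^*$. In an alphabet containing $\Sigma$, the letters outside $\Sigma$ are called \emph{marks}. Let $\sigma_j$ be the homomorphism that sends $a_j$ to $a$ and $b_j$ to $b$, and erases all other letters. A word $w$ is \emph{$n$-aligned} if $\sigma_1(w)$ and $\sigma_2(w)$ lie in $T_n$.

For an integer $m\geq0$, let $\nu_n(m)$ be the largest $k\leq n$ such that $2^k$ divides $m$. The \emph{$n$-height} of an occurrence $w=ucv$ of a mark $c$ is
\[\bigl(\nu_n(|\sigma_1(u)|),\ \nu_n(|\sigma_2(u)|)\bigr).\]
Let $\Occ_n(w)$ be the set of all $(c,k)$ such that the mark $c$ occurs in $w$ with $n$-height $k$.

\begin{cor}\label{read}
For every prime $p$, every $n\geq1$ and every alphabet containing $\Sigma$, there is a $p$-automaton $\mathcal R_{p,n}$ with the following properties. The value $\mathcal R_{p,n}(w)$ determines whether $\sigma_j(w)\in T_i$, for $j=1,2$ and $i\leq n$. If $w$ is $n$-aligned, it also determines $\Occ_n(w)$.
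\end{cor}

\begin{proof}
Take the direct product of automata for the $p$-languages $\sigma_j^{-1}(T_i)$ and two copies of $\mathcal T_n$, on the $j$th of which $w$ acts as $\sigma_j(w)$. For an $n$-aligned word, the edge traversed by an occurrence of a mark determines both the mark and its $n$-height.
\end{proof}

\subsection{Simulating a counter machine}
We use two-counter machines that act on their counters alternately. Such a \emph{machine} has a finite set of states $Q_1\sqcup Q_2\sqcup\{q_h\}$ and an initial state $q_0\in Q_1$. A \emph{move} with \emph{axis} $j$ is a pair $t=(q,\zeta)$ with $q\in Q_j$ and $\zeta\in\{0,1\}^2$. The program assigns to $t$ a \emph{target} in $Q_{3-j}\cup\{q_h\}$ and a sign $\epsilon(t)=\pm1$, which must be $+1$ if $\zeta_j=0$.

For $k\in\mathbb N^2$, put $\zeta(k)=(\min(k_1,1),\min(k_2,1))$, and let $e_1,e_2$ be the unit vectors. In state $q\in Q_j$ with counters $k$, the machine performs the move $t=(q,\zeta(k))$: it passes to the target of $t$ and replaces $k$ by $k+\epsilon(t)e_j$. It starts in state $q_0$ with counters $(0,0)$, and it \emph{halts} if it reaches $q_h$. Its first move is $t_0=(q_0,(0,0))$.

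Halting is undecidable for ordinary two-counter machines started with empty counters~\cite{Min}, and hence for ours. Indeed, store the value $m$ as $2m$, and replace each instruction by four moves that change each counter by $+1,+1$, by $-1,-1$, or by $+1,-1$.

Fix a machine. Let $D$ consist of the pairs of moves $(s,t)$ such that the state of $t$ is the target of $s$, together with one more letter $(\ast,t_0)$. We think of $(s,t)$ as a configuration that is entered by $s$ and left by $t$. Put
\[X=\Sigma\cup D\cup\{\lb,\rb\},\qquad Y=\Sigma\cup\{\text{all moves}\}.\]
Let $\beta\colon X^*\to(\Sigma\cup D)^*$ send $\lb$ to $a_1$, erase $\rb$, and fix the other letters. For $j=1,2$, define homomorphisms $\lambda_j,\rho_j\colon X^*\to Y^*$ as follows.
\begin{itemize}
\item The map $\lambda_j$ fixes the letters of $\Sigma$. The map $\rho_j$ sends $a_j$ to $a_jb_j$ and $b_j$ to $b_ja_j$, and fixes the letters of $\Sigma_{3-j}$.
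\item All four maps send $\lb$ to $a_1$. We put $\rho_1(\rb)=b_1$, and the other three maps erase $\rb$.
\item Let $d=(s,t)\in D$. At most one of $s,t$ is a move with axis $j$, and we put
\[(\lambda_j(d),\rho_j(d))=\begin{cases}
(1,t)&\text{if $t$ has axis $j$ and }\epsilon(t)=+1,\\
(t,1)&\text{if $t$ has axis $j$ and }\epsilon(t)=-1,\\
(s,1)&\text{if $s$ has axis $j$ and }\epsilon(s)=+1,\\
(1,s)&\text{if $s$ has axis $j$ and }\epsilon(s)=-1,\\
(1,1)&\text{otherwise.}\end{cases}\]
\end{itemize}
Thus a move with axis $j$ is reported by $\lambda_j$ at the end where counter $j$ is larger, and by $\rho_j$ at the other end.

Let $K$ be the set of words $w\in X^*$ such that:
\begin{enumerate}
\item[(K1)] $w\in(\Sigma\cup D\cup\lb\Sigma_2^*\rb)^*$;
\item[(K2)] $\beta(w)$ is $1$-aligned, and every occurrence in $\beta(w)$ of a letter $(s,(q,\zeta))$ has $1$-height $\zeta$;
\item[(K3)] the letter $(\ast,t_0)$ occurs in $w$.
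\end{enumerate}
The words satisfying (K1) and (K2) form a submonoid of $X^*$. The language $K$ is effectively regular, and it is a $p$-language for every prime $p$. For (K1), use $\Z/p\Z$ with $\lb$ adding $1$, $\rb$ subtracting $1$, and the other letters acting trivially. For (K2), use Corollary~\ref{read} and Lemma~\ref{basic}. For (K3), use the one-vertex automaton.

If $w$ satisfies (K1), then, for $i,j\in\{1,2\}$,
\begin{equation}\label{eq:sigma}
\sigma_i\lambda_j(w)=\sigma_i\beta(w),\qquad
\sigma_i\rho_j(w)=\begin{cases}\mu\sigma_i\beta(w)&\text{if }i=j,\\ \sigma_i\beta(w)&\text{if }i\neq j.\end{cases}
\end{equation}
The same holds for each prefix of $w$ that is followed by a letter of $D$, since such a prefix also satisfies (K1).

\begin{thm}\label{core}
Let $p_0,p_1,p_2$ be primes.
\begin{enumerate}
\item If the machine halts, then there are a $p_0$-automaton $\mathcal A_0$ over $X$ and $p_j$-automata $\mathcal A_j$ over $Y$, $j=1,2$, such that no $w,w'\in K$ satisfy
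\begin{equation}\label{eq:system}
\mathcal A_0(w)=\mathcal A_0(w'),\qquad \mathcal A_j(\lambda_j(w))=\mathcal A_j(\rho_j(w'))\quad(j=1,2).
\end{equation}
\item If the machine does not halt, then, for all finite groups $G_1,G_2$ and all homomorphisms $\vartheta_j\colon Y^*\to P(G_j)$, there is $w\in K$ with $\vartheta_j\lambda_j(w)=\vartheta_j\rho_j(w)$ for $j=1,2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t_0,t_1,\ldots$ be the moves performed by the machine, and let $k^i\in\mathbb N^2$ be its counters after $i$ moves.

(1) Suppose that the machine halts after $N$ moves, and put $n=N+1$. All entries of all $k^i$ are less than $n$. Let $\mathcal A_j=\mathcal R_{p_j,n}$ for $j=1,2$, and choose $\mathcal A_0$ so that $\mathcal A_0(w)$ determines $\mathcal R_{p_0,n}(\beta(w))$. Assume that $w,w'\in K$ satisfy~\eqref{eq:system}.

We first show that all the words involved are $n$-aligned. Suppose that $\sigma_j\beta(w')\in T_i$ with $i<n$, as is the case for $i=0$. Then $\sigma_j\rho_j(w')\in T_{i+1}$ by~\eqref{eq:sigma}. The equation for $\mathcal A_j$ gives $\sigma_j\beta(w)=\sigma_j\lambda_j(w)\in T_{i+1}$, and the equation for $\mathcal A_0$ then gives $\sigma_j\beta(w')\in T_{i+1}$. By induction, $\beta(w)$ and $\beta(w')$ are $n$-aligned. By~\eqref{eq:sigma}, so are $\lambda_j(w)$ and $\rho_j(w')$.

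Corollary~\ref{read} now shows that $\Occ_n(\beta(w))$ and $\Occ_n(\beta(w'))$ are the same set $O$, and that $\Occ_n(\lambda_j(w))=\Occ_n(\rho_j(w'))$. Let $k^{+j}$ be obtained from $k$ by replacing $k_j$ with $\min(k_j+1,n)$. Applying~\eqref{eq:sigma} to prefixes, we can write the last equality as
\begin{multline}\label{eq:match}
\{(\lambda_j(d),k)\mid (d,k)\in O,\ \lambda_j(d)\neq1\}\\
=\{(\rho_j(d),k^{+j})\mid (d,k)\in O,\ \rho_j(d)\neq1\}.
\end{multline}
By (K2), every $((s,(q,\zeta)),k)\in O$ satisfies $\zeta=\zeta(k)$. Hence (K3) gives $((\ast,t_0),k^0)\in O$.

Suppose that $i<N$ and $((s,t_i),k^i)\in O$ for some $s$. Let $j$ be the axis of $t_i$. If $\epsilon(t_i)=+1$, then $(t_i,k^{i+1})$ lies in the right side of~\eqref{eq:match}. So there is $(d,k^{i+1})\in O$ with $\lambda_j(d)=t_i$. If $\epsilon(t_i)=-1$, then $(t_i,k^i)$ lies in the left side. So there is $(d,k)\in O$ with $\rho_j(d)=t_i$ and $k^{+j}=k^i$, and $k=k^{i+1}$ because $k^i_j<n$.

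In both cases, the sign of $t_i$ forces $d$ to have the form $(t_i,t)$. Thus $((t_i,t),k^{i+1})\in O$, where $t=(q,\zeta(k^{i+1}))$ and $q$ is the target of $t_i$. If $i+1<N$, this says that $t=t_{i+1}$, and we may continue. For $i=N-1$ we obtain a move whose state is $q_h$. There is no such move, so this is a contradiction.

(2) Now the run is infinite. Put $d_0=(\ast,t_0)$ and $d_i=(t_{i-1},t_i)$ for $i\geq1$. Write $\mu^m(a)=az_m$, so that $z_{m+1}=b\mu(z_m)$. By the pigeonhole principle, there are integers $1\leq L<L'$ with
\begin{equation}\label{eq:period}
\vartheta_j(z_L^{(j)})=\vartheta_j(z_{L'}^{(j)})\qquad(j=1,2).
\end{equation}
In what follows, $k$ ranges over $\mathbb N^2$ and $m$ over the pairs of integers $m_1,m_2\geq L$. For a mark $c$, or for $c=1$, define
\begin{align*}
W(k,m,c)&=\mu^{k_1}(a)^{(1)}\ \mu^{k_2}(a)^{(2)}\ c\ \mu^{k_2}(z_{m_2})^{(2)}\ \mu^{k_1}(z_{m_1})^{(1)},\\
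V(k_2,m)&=\lb\ \mu^{k_2+m_2}(a)^{(2)}\ \rb\ z_{m_1}^{(1)}.
\end{align*}
Let $\mathcal W$ be the set of all words $W(k^i,m,d_i)$, $W(k,m,1)$ and $V(k_2,m)$. They satisfy (K1) and (K2), since $\sigma_j(W(k,m,c))=\mu^{k_j+m_j}(a)$ and $c$ is preceded by exactly $2^{k_j}$ letters of $\Sigma_j$. The definitions give, for $c\in D\cup\{1\}$,
\begin{align*}
\lambda_j(W(k,m,c))&=W(k,m,\lambda_j(c)),\\
\rho_j(W(k,m,c))&=W(k+e_j,m,\rho_j(c)),\\
\lambda_j(V(k_2,m))&=W((0,k_2),m,1),\\
\rho_1(V(k_2,m))&=W((0,k_2),m+e_1,1),\\
\rho_2(V(k_2,m))&=W((0,k_2+1),m,1).
\end{align*}

We claim that $\vartheta_j\lambda_j(\mathcal W)=\vartheta_j\rho_j(\mathcal W)$. Every move $t_i$ of the run appears in both $d_i$ and $d_{i+1}$. It follows that the words containing a mark are the same in $\lambda_j(\mathcal W)$ as in $\rho_j(\mathcal W)$. They are the words $W(k,m,t_i)$ where $t_i$ has axis $j$ and $k$ is the larger of $k^i$ and $k^{i+1}$.

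The words of $\lambda_j(\mathcal W)$ without a mark are all the words $W(k,m,1)$. Those of $\rho_j(\mathcal W)$ also have this form, and they include every $W(k,m,1)$ with $k_j>0$. They also include every $W(k,m,1)$ with $k_j=0$ and $m_j>L$. For $j=1$ this word is $\rho_1(V(k_2,m-e_1))$, and for $j=2$ it equals $W(k+e_2,m-e_2,1)$. Finally, if $k_j=0$ and $m_j=L$, then replacing $m_j$ by $L'$ does not change the image under $\vartheta_j$, by~\eqref{eq:period}. This proves the claim.

Hence $\vartheta_j\lambda_j$ and $\vartheta_j\rho_j$ map $\mathcal W^*$ onto the same submonoid of $P(G_j)$. Let $(H_j,E_j)$ be its pair. Choose $u_j,v_j\in\mathcal W^*$ with $\vartheta_j\lambda_j(u_j)=E_j=\vartheta_j\rho_j(v_j)$, and put
\[w_0=W(k^0,(L,L),d_0)\,u_1v_1u_2v_2.\]
Both $\vartheta_j\lambda_j(w_0)$ and $\vartheta_j\rho_j(w_0)$ are cosets of $E_j$ in $H_j$. Therefore the word $w=w_0^{|G_1||G_2|}$, which lies in $K$, is sent to $E_j$ by both maps.
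\end{proof}

\section{Undecidability of the pseudovariety $\PGnil$}

It remains to turn the system~\eqref{eq:system} into a membership question. We do this in two steps. The first lets us choose which primes see each letter. The second uses a fourth prime to enforce the syntax of the system, without revealing which side of it a given word represents.

For a finite nilpotent group $G$ and a set of primes $\pi$, let $G_\pi$ be the product of the Sylow $p$-subgroups of $G$ with $p\in\pi$. If $G=G_1\times G_2$ with factors of coprime orders, then every subgroup $H$ is the product of its projections $H_1$ and $H_2$. We shall also use the following observation.
\begin{itemize}
\item[($\dagger$)] Suppose that a subset $U$ of a direct product of two groups is invariant under left multiplication by a subgroup of one factor, and that its projection to this factor is a single right coset of that subgroup. Then $U$ is the product of its two projections.
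\end{itemize}

\subsection{Letters seen by prescribed primes}
A \emph{weighted alphabet} is an alphabet $B$ together with a nonempty finite set of primes $\pi(b)$ for each $b\in B$. Put $\pi(B)=\bigcup_{b\in B}\pi(b)$. We say that $p$ \emph{sees} $b$ if $p\in\pi(b)$, and we let $\pr_p$ be the endomorphism of $B^*$ that erases the letters not seen by $p$.

A language $R\subseteq B^*$ is \emph{split} if it is a Boolean combination of languages $\pr_p^{-1}(L)$, where $p\in\pi(B)$ and $L$ is a $p$-language. A homomorphism $\vartheta\colon B^*\to P(G)$ is \emph{admissible} if $G$ is a finite nilpotent group and $\vartheta(b)\subseteq G_{\pi(b)}$ for all $b\in B$.

\begin{prop}\label{coding}
Given a weighted alphabet $B$ and a regular language $R\subseteq B^*$, one can construct a regular language $\widehat R$ whose syntactic monoid $M$ has the following properties.
\begin{enumerate}
\item If $R$ is split, then $M\in\bigvee_{p\in\pi(B)}\mathsf{Sl}\ast\mathsf G_p$.
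\item If $M\in\PGnil$, then $R$ is recognized by an admissible homomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_b$ be the product of the primes in $\pi(b)$. Obtain $A$ from $B$ by adding a letter $o$ and a letter $y_b$ for each $b\in B$. Put
\[Z=B\cup\{o\}\cup\{y_b\,o\,y_b^{N_b-1}\mid b\in B\},\qquad \hat b=y_b\,b\,y_b^{N_b-1},\]
and let $C=Z\cup\{\hat b\mid b\in B\}$. This is a prefix code. So there is a homomorphism $\delta\colon C^*\to B^*$ that erases the words of $Z$ and sends $\hat b$ to $b$. Define $\widehat R=\delta^{-1}(R)\subseteq A^*$.

(1) For $b\in B$, consider the prefix code
\[C_b=(A\setminus\{y_b\})\cup\{y_b\,c\,y_b^{N_b-1}\mid c\in\{b,o\}\}.\]
We have $C^*=\bigcap_bC_b^*$. Indeed, $C\subseteq C_b^*$ for all $b$. Conversely, a nonempty word in the intersection begins with a word of $C$, and deleting this prefix leaves a word in the intersection.

We show that $C_b^*$ is a $p$-language for $p\in\pi(b)$. Write $N=N_b$, choose $p^l>N$, and take the vertex set $\Z/p^l\Z$ with base vertex $0$. Let $y_b$ add $1$. Let $b$ and $o$ subtract $N$ from the vertices congruent to $1$ modulo $p$ and fix the others. Let the remaining letters act trivially. These permutations commute with the addition of $p$ and induce translations modulo $p$, so they generate a $p$-group. The words of $C_b^*$ are the labels of the closed paths at $0$ that use only the loops at $0$ and the edges
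\[0\xrightarrow{\,y_b\,}1\xrightarrow{\,b,\,o\,}1-N\xrightarrow{\,y_b\,}2-N\xrightarrow{\,y_b\,}\cdots\xrightarrow{\,y_b\,}0.\]

Next, fix $p\in\pi(B)$. Let $\tau_p$ be the $p$-transduction that counts modulo $p$ each letter $y_b$ with $p\in\pi(b)$, and outputs such a $b$ whenever it reads $b$ while the count of $y_b$ is $1$. Then $\tau_p=\pr_p\delta$ on $C^*$. If $R$ is split, it follows that $\widehat R$ is a Boolean combination of the languages $C_b^*$ and of languages $\tau_p^{-1}(L)$ with $L$ a $p$-language. Lemma~\ref{basic} now gives (1).

(2) Suppose that $\theta\colon A^*\to P(G)$ recognizes $\widehat R$, with $G$ finite and nilpotent. Let $(H,E)$ be the pair of $\theta(Z^*)$, and choose $z\in Z^*$ with $\theta(z)=E$.

Fix $b\in B$, and write $y=y_b$ and $N=N_b$. Decompose $G=G_1\times G_2$, where $G_1=G_{\pi(b)}$ and $|G_2|$ is prime to $N$. Let $\theta_2\colon A^*\to P(G_2)$ be induced by $\theta$. The image under $\theta_2$ of each word of $Z$ lies in a single coset of $E_2$ in $H_2$. We claim that the same is true of $\theta_2(y)$.

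Take $\eta\in\theta_2(y)$ and $\xi\in\theta_2(o)$. The elements $\xi$ and $\eta\xi\eta^{N-1}$ lie in $H_2$. They generate $\langle\eta,\xi\rangle$ modulo its commutator subgroup, because $N$ is prime to $|G_2|$. Since $\langle\eta,\xi\rangle$ is nilpotent, they generate it, and so $\eta\in H_2$. If also $\eta'\in\theta_2(y)$, then $\eta'\xi\eta^{N-1}$ and $\eta\xi\eta^{N-1}$ both lie in $\theta_2(yoy^{N-1})$. Hence $\eta'\eta^{-1}\in E_2$, which proves the claim.

It follows that $\theta_2(\hat b)\subseteq cE_2$ for some $c\in H_2$. Choose $z_b\in Z^*$ with $\theta(z_b)=c^{-1}E$, and put $\tilde b=z\hat bz_b$. The set $\theta(\tilde b)$ is invariant under multiplication by $E$ on both sides, and its projection to $G_2$ is $E_2$. Let $\vartheta(b)\subseteq G_{\pi(b)}$ be its projection to $G_1$. By ($\dagger$),
\[\theta(\tilde b)=\vartheta(b)\times E_2=E\,\vartheta(b)=\vartheta(b)\,E.\]

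Doing this for every $b$ defines an admissible homomorphism $\vartheta\colon B^*\to P(G)$. For $u=b_1\cdots b_n$, put $\tilde u=z\tilde b_1\cdots\tilde b_n$. Then $\delta(\tilde u)=u$ and $\theta(\tilde u)=E\,\vartheta(u)$. Thus $\vartheta(u)$ determines whether $\tilde u\in\widehat R$, that is, whether $u\in R$.
\end{proof}

\begin{example}
Let $B=\{a,b\}$ with $\pi(a)=\{2\}$ and $\pi(b)=\{3\}$. Every admissible homomorphism identifies $ab$ and $ba$. Hence, for $R=\{ab\}$, the syntactic monoid of $\widehat R$ is not in $\PGnil$. If instead some prime sees both letters, then $R$ is split and the monoid does lie in $\PGnil$.
\end{example}

\subsection{The language of a counter machine}
Fix distinct primes $p_0,p_1,p_2,r$ and a machine, with $X$, $Y$, $K$, $\lambda_j$ and $\rho_j$ as in Section~2. Let $B$ be the disjoint union of $B_0=X$, two copies $B_1$ and $B_2$ of $Y$, a copy $\overline X=\{\bar x\mid x\in X\}$ of $X$, and two letters $\$$ and $\#$. We regard $\lambda_j$ and $\rho_j$ as taking values in $B_j^*$. The weights are
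\begin{gather*}
\pi(b)=\{p_i,r\}\quad(b\in B_i),\qquad \pi(\bar x)=\{r\},\\
\pi(\$)=\{p_0,p_1,p_2,r\},\qquad \pi(\#)=\{p_0,p_1,p_2\}.
\end{gather*}
So $r$ sees every letter except $\#$. Define homomorphisms $g,h\colon X^*\to B^*$ by
\[g(x)=x\,\lambda_1(x)\lambda_2(x)\,\bar x,\qquad h(x)=x\,\rho_1(x)\rho_2(x)\,\bar x\qquad(x\in X).\]
Let $J$ be the set of words $v_0\$v_1\$\cdots\$v_l$ such that $r$ divides $l$, with $v_i\in g(X^*)$ if $r$ divides $i$ and $v_i\in h(X^*)$ otherwise. It is a submonoid of $B^*$.

\begin{lem}\label{syntax}
The set $J$ is an $r$-language.
\end{lem}

\begin{proof}
The words $g(x)$ and $h(x)$ have length at most $5$. Choose distinct positive multiples $n_x$ of $4$, for $x\in X$, and a power $r^l$ exceeding every $n_x+3$. Take the vertex set $\Z/r\Z\times\Z/r^l\Z$ with base vertex $(0,0)$. The letter $\$$ adds $1$ to the first coordinate, and $\#$ acts trivially. The other letters change only the second coordinate. A letter of $B_1\cup B_2$ adds $1$, and $x\in X$ adds $n_x$. The letter $\bar x$ subtracts $n_x+|g(x)|-2$ if the first coordinate is $0$, and $n_x+|h(x)|-2$ otherwise. This is an $r$-automaton, since its transition group embeds in a wreath product of cyclic $r$-groups.

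Each $g(x)$ labels a simple cycle at $(0,0)$, and each $h(x)$ labels a simple cycle at $(i,0)$ for every $i\neq0$. These cycles meet only at the vertices $(i,0)$. Hence $J$ consists of the labels of the closed paths at $(0,0)$ that use only these cycles and the $\$$-edges at the vertices $(i,0)$.
\end{proof}

Let $\Phi$ be the set of words
\[u=u_0\,\#\,u_1\,\$\,u_2\,\$\,u_3\,\#\,u_4\]
such that:
\begin{enumerate}
\item[(F1)] no $u_i$ contains $\#$, and none of $u_1,u_2,u_3$ contains $\$$;
\item[(F2)] the word $w(u)$ formed by the letters of $X$ in $u_2$ belongs to $K$;
\item[(F3)] $\pr_r(u)\in J$.
\end{enumerate}
The factorization of $u$ is unique by (F1). Let $R$ be the set of $u\in\Phi$ for which the number of occurrences of $\$$ in $u_0$ is congruent to $-1$ modulo $r$. This language is effectively regular. By (F3),
\begin{equation}\label{eq:middle}
u_2=g(w(u))\ \text{ if }u\in R,\qquad u_2=h(w(u))\ \text{ if }u\in\Phi\setminus R.
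\end{equation}
Informally, $r$ can tell $g$ from $h$ but cannot locate $u_2$, whereas the other three primes can locate $u_2$ but see only the two sides of~\eqref{eq:system}.

\begin{prop}\label{halts}
If the machine halts, then $R$ is split.
\end{prop}

\begin{proof}
Let $p$ be a prime and $c\in\{\#,\$\}$. The words with exactly two occurrences of $c$ form a $p$-language: count $c$ in $\Z/p^2\Z$, and require that the path end at $2$ and avoid the edge $(2,c)$. Let $\tau_{p,c}$ be the $p$-transduction that keeps a letter if it differs from $c$ and the number of earlier occurrences of $c$ is congruent to $1$ modulo $p$, and erases it otherwise. It sends a word with exactly two occurrences of $c$ to the factor between them.

For $i=0,1,2$, put $\kappa_i=\tau_{p_i,\$}\,\tau_{p_i,\#}\,\pr_{p_i}$. If $u$ has a factorization satisfying (F1), then $\kappa_i(u)$ is the word formed by the letters of $B_i$ in $u_2$.

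A word $u$ has such a factorization if and only if $\pr_{p_0}(u)$ has exactly two occurrences of $\#$ and $\tau_{p_0,\#}\pr_{p_0}(u)$ has exactly two occurrences of $\$$. Condition (F2) then says that $\kappa_0(u)\in K$. Since $K$ is a $p_0$-language, Lemmas~\ref{basic} and~\ref{syntax} show that $\Phi$ is split.

Take $\mathcal A_0,\mathcal A_1,\mathcal A_2$ from Theorem~\ref{core}(1), letting the letters outside $B_i$ act trivially on $\mathcal A_i$. Put
\[\Lambda(u)=\bigl(\mathcal A_0(\kappa_0(u)),\,\mathcal A_1(\kappa_1(u)),\,\mathcal A_2(\kappa_2(u))\bigr).\]
The map $\Lambda$ has finite image, and its fibers are split by Lemma~\ref{basic}. Let $u\in R$ and $u'\in\Phi\setminus R$. By~\eqref{eq:middle}, the equality $\Lambda(u)=\Lambda(u')$ would be the system~\eqref{eq:system} for the words $w(u),w(u')\in K$, which is impossible. Therefore $R=\Phi\cap\Lambda^{-1}(\Lambda(R))$, and this language is split.
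\end{proof}

\begin{prop}\label{runs}
If the machine does not halt, then no admissible homomorphism recognizes $R$.
\end{prop}

\begin{proof}
Let $\vartheta\colon B^*\to P(G)$ be admissible. We may assume that $G=G_r\times G_\circ$, where $G_\circ=G_{p_0}\times G_{p_1}\times G_{p_2}$. Let $\vartheta_r$ and $\vartheta_\circ$ be the induced homomorphisms into $P(G_r)$ and $P(G_\circ)$. Then $\vartheta_\circ(B_i^*)\subseteq P(G_{p_i})$, and $\vartheta_\circ(\bar x)=\{1\}$ for $x\in X$.

Apply Theorem~\ref{core}(2) to the restrictions of $\vartheta_\circ$ to $B_1^*$ and $B_2^*$, and let $w\in K$ be the resulting word. Distinct Sylow subgroups commute elementwise, so
\begin{equation}\label{eq:gh}
\begin{split}
\vartheta_\circ(g(w))&=\vartheta_\circ(w)\,\vartheta_\circ(\lambda_1(w))\,\vartheta_\circ(\lambda_2(w))\\
&=\vartheta_\circ(w)\,\vartheta_\circ(\rho_1(w))\,\vartheta_\circ(\rho_2(w))=\vartheta_\circ(h(w)).
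\end{split}
\end{equation}

Lemma~\ref{pair}, applied to the powers of $\vartheta_\circ(\$)$, shows that $\vartheta_\circ(\$^f)$ is the same subgroup for all sufficiently large multiples $f$ of $|G_\circ|$. As $r$ does not divide $|G_\circ|$, we can choose such multiples $f_0,f_1,f_2$ with $f_i\equiv-i\pmod r$. Let $(H,E)$ be the pair of $\vartheta(J)$, and choose $\alpha\in J$ with $\vartheta(\alpha)=E$. Put
\[u=\alpha\,\$^{f_1}\,\#\,\$\,g(w)\,\$\,\#\,\$^{f_1},\qquad
v=\alpha\,\$^{f_0}\,\#\,\$\,h(w)\,\$\,\#\,\$^{f_2}.\]
Counting the letters $\$$ modulo $r$ shows that $\pr_r(u)$ and $\pr_r(v)$ lie in $\alpha J$, that $uJ\subseteq R$, and that $vJ\subseteq\Phi\setminus R$. By~\eqref{eq:gh} and the choice of the $f_i$, the sets $\vartheta_\circ(u)$ and $\vartheta_\circ(v)$ are equal. Call this set $U$.

It remains to correct the $r$-components. Since $\pr_r(u)\in\alpha J$, the set $\vartheta(\pr_r(u))$ is a coset of $E$ in $H$. Since $\vartheta_r(\#)=\{1\}$, it follows that $\vartheta_r(u)=\vartheta_r(\pr_r(u))=E_rc$ for some $c\in H_r$. Moreover, $\vartheta(u)$ is invariant under left multiplication by $E$. So ($\dagger$) gives $\vartheta(u)=E_rc\times U$. In the same way, $\vartheta(v)=E_rc'\times U$ for some $c'\in H_r$.

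Choose $\gamma,\gamma'\in J$ with $\vartheta(\gamma)=c^{-1}E$ and $\vartheta(\gamma')=c'^{-1}E$. Then
\[\vartheta(u\gamma)=E_r\times UE_\circ=\vartheta(v\gamma'),\]
whereas $u\gamma\in R$ and $v\gamma'\notin R$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $\pi$ be a set of four primes. From a machine, one can compute a finite monoid that belongs to $\bigvee_{p\in\pi}\mathsf{Sl}\ast\mathsf G_p$ if the machine halts, and does not belong to $\PGnil$ otherwise. Consequently, every pseudovariety $\mathsf V$ with
\[\bigvee_{p\in\pi}\mathsf{Sl}\ast\mathsf G_p\subseteq\mathsf V\subseteq\PGnil\]
is undecidable. In particular, $\PGnil$ is undecidable.
\end{thm}

\begin{proof}
Write $\pi=\{p_0,p_1,p_2,r\}$, construct $B$ and $R$ as above, and compute the syntactic monoid $M$ of $\widehat R$. If the machine halts, then $M$ belongs to the join by Propositions~\ref{halts} and~\ref{coding}(1). If it does not, then $M\notin\PGnil$ by Propositions~\ref{runs} and~\ref{coding}(2). Thus $M\in\mathsf V$ if and only if the machine halts. Finally, $\PGnil$ contains the join by Lemma~\ref{basic}(3).
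\end{proof}

For each prime $p$, we have $\mathsf{Sl}\ast\mathsf G_p=\mathsf{Sl}\malcev\mathsf G_p$ (see~\cite{HMPR}) and $\mathsf{PG}_p=\mathsf J\ast\mathsf G_p=\mathsf J\malcev\mathsf G_p$~\cite{AS04,AS05}. These pseudovarieties are decidable, because the $\mathsf G_p$-kernel of a finite monoid is computable~\cite{RZ}. Theorem~\ref{main} and Lemma~\ref{basic}(3) show that decidability is lost when four primes are combined.

\begin{cor}
Let $\pi$ be a set of at least four primes. Then the pseudovarieties
\[\bigvee_{p\in\pi}\mathsf{Sl}\ast\mathsf G_p\qquad\text{and}\qquad\bigvee_{p\in\pi}\mathsf{PG}_p\]
are undecidable. So is $\mathsf{PH}$, for every pseudovariety of groups $\mathsf H$ such that $\bigvee_{p\in\pi}\mathsf G_p\subseteq\mathsf H\subseteq\mathsf{G_{nil}}$.
\end{cor}

Reutenauer~\cite{Reu} and Straubing~\cite{Str} proved that the languages with syntactic monoid in $\mathsf{PH}$ are the Boolean combinations of images, under length-preserving homomorphisms, of languages recognized by groups in $\mathsf H$. This is used in the last part of the next corollary.

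\begin{cor}
\begin{enumerate}
\item There is no computable function $f$ such that every $M\in\PGnil$ divides $P(G)$ for some nilpotent group $G$ of order at most $f(|M|)$.
\item The pseudovariety $\PGnil$ is not defined by any recursively enumerable set of identities written with multiplication and the $(\omega-1)$-power.
\item It is undecidable whether a regular language is a Boolean combination of length-preserving homomorphic images of languages recognized by finite nilpotent groups.
\end{enumerate}
\end{cor}

\begin{proof}
A function as in (1) would reduce membership in $\PGnil$ to a finite search. Membership is recursively enumerable, since one can run through the finite nilpotent groups and test division. A set of identities as in (2) would make non-membership recursively enumerable too. Both conclusions contradict Theorem~\ref{main}. For (3), apply the theorem of Reutenauer and Straubing to the languages $\widehat R$.
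\end{proof}

Our construction uses one prime for each of the three equations in~\eqref{eq:system} and one for the syntax. We do not know what happens for two or three primes. In particular, it remains open whether $\mathsf P(\mathsf G_2\vee\mathsf G_3)$ and $\mathsf{PG}_2\vee\mathsf{PG}_3$ are decidable.

\begin{thebibliography}{99}

\bibitem{ABR} D. Albert, R. Baldinger and J. Rhodes, \emph{Undecidability of the identity problem for finite semigroups}, J. Symbolic Logic \textbf{57} (1992), 179--192.

\bibitem{Ali} K. Alibabaei, \emph{The pseudovariety of all nilpotent groups is tame}, Internat. J. Algebra Comput. \textbf{29} (2019); arXiv:1712.09547.

\bibitem{Alm94} J. Almeida, \emph{Finite semigroups and universal algebra}, World Scientific, Singapore, 1994.

\bibitem{Alm02} J. Almeida, \emph{Dynamics of implicit operations and tameness of pseudovarieties of groups}, Trans. Amer. Math. Soc. \textbf{354} (2002), 387--411.

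\bibitem{ASS} J. Almeida, M. H. Shahzamanian and B. Steinberg, \emph{The pro-nilpotent group topology on a free group}, J. Algebra \textbf{480} (2017), 332--345; arXiv:1511.01947.

\bibitem{AS03} K. Auinger and B. Steinberg, \emph{On the extension problem for partial permutations}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2693--2703.

\bibitem{AS04} K. Auinger and B. Steinberg, \emph{The geometry of profinite graphs with applications to free groups and finite monoids}, Trans. Amer. Math. Soc. \textbf{356} (2004), 805--851.

\bibitem{AS05} K. Auinger and B. Steinberg, \emph{On power groups and embedding theorems for relatively free profinite monoids}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 211--232.

\bibitem{HMPR} K. Henckell, S. W. Margolis, J.-E. Pin and J. Rhodes, \emph{Ash's type II theorem, profinite topology and Malcev products. I}, Internat. J. Algebra Comput. \textbf{1} (1991), 411--436.

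\bibitem{MSW} S. Margolis, M. Sapir and P. Weil, \emph{Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata}, Internat. J. Algebra Comput. \textbf{11} (2001), 405--445.

\bibitem{Min} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{Reu} C. Reutenauer, \emph{Sur les vari\'et\'es de langages et de mono\"\i des}, Theoretical Computer Science (4th GI Conference), Lecture Notes in Comput. Sci. \textbf{67}, Springer, 1979, 260--265.

\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, New York, 2009.

\bibitem{RZ} L. Ribes and P. A. Zalesski\u\i, \emph{The pro-$p$ topology of a free group and algorithmic problems in semigroups}, Internat. J. Algebra Comput. \textbf{4} (1994), 359--374.

\bibitem{Str} H. Straubing, \emph{Recognizable sets and power sets of finite semigroups}, Semigroup Forum \textbf{18} (1979), 331--340.

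\end{thebibliography}
\end{document}
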